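\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\fqH}{R^{\Lambda_0}}
\newcommand{\weyl}{\mathsf{W}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\md}{\text{\rm -mod}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof for representation type in type $C^{(1)}_\ell$]
{A short proof and a correction for the representation type of finite quiver Hecke algebras of type $C^{(1)}_\ell$}
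\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ariki--Park classification of finite quiver Hecke algebras of type $C^{(1)}_\ell$ by representation type. One case of the original statement has to be corrected: the algebra $\fqH(2\delta-\varpi_4)$ is wild in characteristic $2$ only, and is tame otherwise.
\end{abstract}

\maketitle

\section*{Introduction}

The cyclotomic quotients $R^\Lambda(\beta)$ of the algebras of Khovanov--Lauda \cite{KL} and Rouquier \cite{R} categorify the weight spaces of the integrable module $V(\Lambda)$, by a theorem of Kang and Kashiwara \cite{KK}. Those with $\Lambda=\Lambda_0$ are known as \emph{finite quiver Hecke algebras}. In type $C^{(1)}_\ell$, Ariki and Park \cite[Thm.~5.5]{AP} classified them by representation type. The answer depends on the Weyl group orbit of $\Lambda_0-\beta$, and these orbits are represented by $\beta=k\delta-\varpi_i$ with $i$ even and $k\ge i/2$.

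This paper gives a short proof of the classification, for every $\ell\ge2$ and in every characteristic (Theorem~\ref{main}). \emph{The statement in \cite{AP} is false for one orbit.} The algebras with $(i,k)=(4,2)$ are listed there as wild, but we prove that they are tame unless the characteristic is $2$ (Theorem~\ref{pi4}). All the other assertions of \cite[Thm.~5.5]{AP} are proved as stated. We have not seen the correction recorded. It can be confirmed independently by combining \cite{BMSS} with \cite{AHSW}; see Remark~\ref{error}, which also locates the gap.

The proof in \cite{AP} follows the scheme of \cite{AP14}. It reduces to dominant weights through the theorems of Chuang--Rouquier \cite{CR}, Rickard \cite{Ri} and Krause \cite{Kr}. It then works out radical series of projective modules from a Fock space dimension formula, crystals, biadjointness and an explicit list of irreducible modules, and compares the outcome with tables of tame and wild algebras. Chung and Hudak \cite{CH} treated the other fundamental weights. They shortened the wild cases by reading arrows off graded dimensions, as in \cite{A}, but they use the derived equivalences, the dimension formula and the tame case of \cite{AP}. Higher levels are treated in \cite{AHSW}, where level one is taken as known.

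The only structure theorem on quiver Hecke algebras that we use is that of Kang and Kashiwara. The argument has three parts.

First, we let $\mathfrak{sl}_2$ act on the split Grothendieck group of \emph{all} finite-dimensional modules. One identity in $U(\mathfrak{sl}_2)$ then shows both that representation type is constant on Weyl group orbits and that wildness passes to lower weights (Proposition~\ref{string}). Derived and stable categories are not needed.

Second, the Kang--Kashiwara isomorphism has no $FE$ term when the defect is small. This gives monomial bases for suitable idempotent truncations, and two explicit words settle all the algebras of defect at least three.

Third, the two orbits of defect two are handled together when $\ell\ge3$. Each has a truncation with two vertices and the relations
\[
xy=yx,\qquad x^2=0,\qquad y^3=cxy,
\]
which is wild exactly when $c=0$. The defining relations give $c=0$ for $\fqH(\delta)$ and $c=2$ for $\fqH(2\delta-\varpi_4)$. The one remaining algebra, $\fqH(\delta)$ for $\ell=2$, has only two nonzero idempotents $e(\nu)$ and is treated directly.

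\section{Weights of $V(\Lambda_0)$}

Let $\ell\ge2$ and $I=\{0,1,\dots,\ell\}$. For the root datum of type $C^{(1)}_\ell$ we write $\alpha_j$, $h_j$, $\delta$, $\rlQ\supset\rlQ^+$ and $\weyl$ for the simple roots, the simple coroots, the null root, the root lattice with its positive cone, and the Weyl group \cite{Kac}. An index $j$ is \emph{short} if $0<j<\ell$. Put $\mathsf d_j=1$ for short $j$ and $\mathsf d_0=\mathsf d_\ell=2$, and normalize the invariant form by $(\alpha_j|\mu)=\mathsf d_j\langle h_j,\mu\rangle$. Then $(\Lambda_0|\delta)=2$, and there are orthonormal vectors $\epsilon_1,\dots,\epsilon_\ell$, orthogonal to $\Lambda_0$ and $\delta$, with
\[
\alpha_0=\delta-2\epsilon_1,\qquad \alpha_j=\epsilon_j-\epsilon_{j+1}\quad(j\text{ short}),\qquad \alpha_\ell=2\epsilon_\ell .
\]
The elements $\varpi_i$ of \cite{AP} are $\varpi_i=\epsilon_1+\dots+\epsilon_i$, for $i\in I$.

The set $\Lambda_0+\rlQ$ consists of the elements $\mu=[v,k]:=\Lambda_0+v-k\delta$, where $k\in\Z$ and $v=\sum v_p\epsilon_p$ has integer entries with even sum. We omit trailing zeros of $v$. We have
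\begin{equation}\label{h}
\langle h_0,\mu\rangle=1-v_1,\qquad \langle h_j,\mu\rangle=v_j-v_{j+1}\quad(j\text{ short}),\qquad \langle h_\ell,\mu\rangle=v_\ell .
\end{equation}
The \emph{defect} $\df(\mu)=\frac12\big((\Lambda_0|\Lambda_0)-(\mu|\mu)\big)=2k-\frac12\sum v_p^2$ is $\weyl$-invariant, and
\begin{equation}\label{def}
\df(\mu\mp\alpha_j)=\df(\mu)+\mathsf d_j\big(\pm\langle h_j,\mu\rangle-1\big).
\end{equation}
The simple reflections $r_j$ act on $v$ by $v_1\mapsto2-v_1$, by $v_j\leftrightarrow v_{j+1}$ and by $v_\ell\mapsto-v_\ell$. So the number of odd entries of $v$ is $\weyl$-invariant too.

Call $(i,k)$ \emph{admissible} if $i\in I$ is even and $k\ge i/2$ is an integer, and put $\mu_{i,k}=[\varpi_i,k]$. Its defect is $2k-i/2\ge i/2$. The admissible pairs of defect at most three are therefore the following, subject to $i\le\ell$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
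\text{defect}&0&1&2&3\\ \hline
(i,k)&(0,0)&(2,1)&(0,1),\ (4,2)&(2,2),\ (6,3)
\end{array}
\end{equation}
From now on, a \emph{weight} means a weight of $V=V(\Lambda_0)$.

\begin{lemma}\label{weights}
Let $\mu=[v,m]$ be a weight.
\begin{enumerate}
\item $\mu\in\weyl\mu_{i,k}$ for an admissible pair $(i,k)$.
\item At most $2\df(\mu)$ entries of $v$ are odd. In particular $\df(\mu)\ge0$.
\item If $\df(\mu)\le2$ and $\langle h_j,\mu\rangle>0$, then $\mu+\alpha_j$ is not a weight.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may assume that $\mu$ is dominant. Then $1\ge v_1\ge\dots\ge v_\ell\ge0$ by \eqref{h}, so $v=\varpi_i$ with $i$ even. The coefficient $m-i/2$ of $\alpha_\ell$ in $\Lambda_0-\mu$ is nonnegative, which gives both claims.

In (3), formula \eqref{def} gives $\df(\mu+\alpha_j)\le0$. Equality requires that $j$ is short and $v_j-v_{j+1}=1$, and then $v+\alpha_j$ has an odd entry. Now apply (2).
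\end{proof}

The next lemma is a coordinate form of the reduction in \cite[Lem.~5.3(2)]{AP}.

\begin{lemma}\label{descent}
Let $(i,k)\neq(0,0)$ be admissible. There are an admissible pair $(i',k')$ of defect one less, an element $\mu\in\weyl\mu_{i',k'}$ and $j\in I$ such that $\langle h_j,\mu\rangle>0$ and $\mu-\alpha_j\in\weyl\mu_{i,k}$.
\end{lemma}

\begin{proof}
If $i\ge2$, take $(i',k')=(i-2,k-1)$ and $\alpha=\delta-\epsilon_{i-1}-\epsilon_i$. If $i=0$, take $(i',k')=(2,k)$ and $\alpha=\epsilon_1+\epsilon_2$. In both cases $\alpha$ is a real root, $\mu_{i,k}=\mu_{i',k'}-\alpha$ and $(\alpha|\mu_{i',k'})=2$. Choose $w\in\weyl$ such that $w\alpha$ is a simple root $\alpha_j$, and let $\mu=w\mu_{i',k'}$.
\end{proof}

\section{Quiver Hecke algebras}

The ground field $\bR$ is algebraically closed. Modules are finite-dimensional and ungraded. Let $\cQ_{j,j}=0$, let $\cQ_{i,j}=1$ for $|i-j|\ge2$, and let
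\[
\cQ_{j,j+1}(s,t)=\cQ_{j+1,j}(t,s)=
\begin{cases}
s-t^2& j=0,\\
s-t& 0<j<\ell-1,\\
s^2-t& j=\ell-1.
\end{cases}
\]
Since the Dynkin diagram is a tree, the other choices of polynomials, including that of \cite{AP}, are obtained by rescaling the generators below \cite[p.~25]{R}.

\begin{defn}
Let $\beta\in\rlQ^+$ have height $n$, and let $I^\beta$ be the set of words $\nu\in I^n$ with $\sum_r\alpha_{\nu_r}=\beta$. The algebra $\fqH(\beta)$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, by elements $x_1,\dots,x_n$ commuting with each other and with the $e(\nu)$, and by $\psi_1,\dots,\psi_{n-1}$. With $s_r=(r,r+1)$, the remaining relations are
\begin{gather*}
x_1^{\langle h_{\nu_1},\Lambda_0\rangle}e(\nu)=0,\qquad
\psi_re(\nu)=e(s_r\nu)\psi_r,\qquad \psi_r\psi_p=\psi_p\psi_r\quad(|r-p|>1),\\
(\psi_rx_p-x_{s_r(p)}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+1}}(\delta_{p,r+1}-\delta_{p,r})e(\nu),\\
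\psi_r^2e(\nu)=\cQ_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})e(\nu),\\
\begin{aligned}
(\psi_{r+1}\psi_r\psi_{r+1}&-\psi_r\psi_{r+1}\psi_r)e(\nu)\\
&=\delta_{\nu_r,\nu_{r+2}}
\frac{\cQ_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})-\cQ_{\nu_r,\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}\,e(\nu).
\end{aligned}
\end{gather*}
The last two are the \emph{quadratic} and the \emph{braid} relation. The algebra is graded by $\deg e(\nu)=0$, $\deg x_re(\nu)=2\mathsf d_{\nu_r}$ and $\deg\psi_re(\nu)=-(\alpha_{\nu_r}|\alpha_{\nu_{r+1}})$.
\end{defn}

We write $H_\mu=\fqH(\Lambda_0-\mu)$, understood as zero if $\Lambda_0-\mu\notin\rlQ^+$, and $H=\bigoplus_\mu H_\mu$. Let $\mu=\Lambda_0-\beta$ and $e(\beta,j)=\sum_{\nu\in I^\beta}e(\nu,j)$. Appending the letter $j$ defines a homomorphism $H_\mu\to e(\beta,j)He(\beta,j)$, and hence functors
\[
F_jM=He(\beta,j)\otimes_{H_\mu}M,\qquad E_jN=e(\beta,j)N
\]
between $H_\mu\md$ and $H_{\mu-\alpha_j}\md$.

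\begin{thm}[{\cite[Thms.~4.5, 5.1, 5.2, 6.2]{KK}; see also \cite[Sec.~3]{Kas}}]\label{KK}
Let $\mu=\Lambda_0-\beta$ with $\beta\in\rlQ^+$ of height $n$, and let $l=\langle h_j,\mu\rangle$.
\begin{enumerate}
\item $H_\mu$ is finite-dimensional and has exactly $\dim V_\mu$ irreducible modules.
\item $E_j$ and $F_j$ preserve projective modules, and $E_iF_j\simeq F_jE_i$ for $i\ne j$.
\item On $H_\mu\md$ we have $E_jF_j\simeq F_jE_j\oplus\id^{\oplus l}$ if $l\ge0$, and $F_jE_j\simeq E_jF_j\oplus\id^{\oplus(-l)}$ if $l\le0$. In the first case the copies of $\id$ are embedded by $1,x_{n+1},\dots,x_{n+1}^{l-1}$.
\end{enumerate}
\end{thm}

By Drozd's theorem \cite{Dr}, a finite-dimensional algebra is of exactly one of the types finite, tame and wild, where tame excludes finite. For two such algebras we write $A\preceq B$ if there are functors $F\colon A\md\to B\md$ and $G\colon B\md\to A\md$, given by tensoring with finite-dimensional bimodules, such that every $M$ is a direct summand of $GFM$. This is a weak form of separable division, cf.~\cite{Pe}. The relation is transitive. We have $eBe\preceq B$ for an idempotent $e$, and $B/J\preceq B$ for an ideal $J$. We use four general facts.

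\begin{enumerate}
\item[(F1)] If $A\preceq B$ and $A$ is of infinite type, or wild, then so is $B$. The first assertion is immediate from the Krull--Schmidt theorem, and the second is \cite[Prop.~2.3]{EN}.
\item[(F2)] The algebra $\bR[t_1,\dots,t_m]/(t_1,\dots,t_m)^2$ is of infinite type for $m=2$ and wild for $m=3$ \cite{Rin}.
\item[(F3)] String algebras are not wild \cite{BR,WW}. These are the finite-dimensional quiver algebras with monomial relations in which at most two arrows start and at most two end at each vertex, and each arrow extends on each side to at most one nonzero path of length two.
\item[(F4)] Let $B$ be given by a quiver without oriented cycles and a minimal set of admissible relations, $r_{p,p'}$ of which lead from $p$ to $p'$. If the Tits form
$\sum_pd_p^2-\sum_{p\to p'}d_pd_{p'}+\sum_{p,p'}r_{p,p'}d_pd_{p'}$
is negative at some vector of nonnegative integers, then $B$ is wild \cite{dlP}.
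\end{enumerate}

The case $a=1$ of the next proposition is the argument of \cite[Lem.~5.3(1)]{AP}. Allowing all $a$ is what replaces the derived equivalences.

\begin{prop}\label{string}
If $0\le a\le\langle h_j,\mu\rangle$, then $H_\mu\preceq H_{\mu-a\alpha_j}$. Moreover, $H_\mu\preceq H_{w\mu}$ for all $w\in\weyl$, by means of composites of the functors $E_i$ and $F_i$. In particular, $H_\mu$ and $H_{w\mu}$ have the same representation type.
\end{prop}

\begin{proof}
Let $K$ be the $\Q$-vector space whose basis is the set of isomorphism classes of indecomposable modules over all the algebras $H_\lambda$. Write $[M]\in K$ for the sum of the indecomposable summands of $M$, counted with multiplicity. By Theorem~\ref{KK}(3), $E=E_j$ and $F=F_j$ define an action of $\mathfrak{sl}_2$ on $K$, in which the class of an $H_\mu$-module $M$ has weight $l=\langle h_j,\mu\rangle$. The commutation formula for divided powers in $U(\mathfrak{sl}_2)$ \cite[Lem.~26.2]{Hum} gives
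\[
\frac{[E^aF^aM]}{(a!)^2}=\sum_{t=0}^a\binom lt\frac{[F^{a-t}E^{a-t}M]}{((a-t)!)^2}.
\]
If $0\le a\le l$, all the coefficients are nonnegative and the last term is $\binom la[M]$, with $\binom la\ge1$. So $M$ is a direct summand of $E^aF^aM$, which is the first claim. Taking $a=l$ gives $H_\mu\preceq H_{r_j\mu}$ when $l\ge0$. When $l\le0$, interchange $E$ and $F$. The rest follows from transitivity and (F1).
\end{proof}

For a word $\nu$ of length $n$, put
\[
\mu^{(r)}=\Lambda_0-\alpha_{\nu_1}-\dots-\alpha_{\nu_r},\qquad l_r=\langle h_{\nu_r},\mu^{(r-1)}\rangle .
\]
We say that $\nu$ \emph{ends at} $\mu^{(n)}$. These data are read off from \eqref{h}: the letter $0$ adds $2$ to $v_1$ and $1$ to $k$, a short letter $j$ moves one unit from $v_j$ to $v_{j+1}$, and the letter $\ell$ subtracts $2$ from $v_\ell$. The following lemma extends the computation in \cite[Lem.~3.6]{AP}.

\begin{lemma}\label{basis}
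Suppose that $l_1,\dots,l_n>0$ and $\df(\mu^{(n-1)})\le2$. Then the monomials $x_1^{a_1}\cdots x_n^{a_n}e(\nu)$ with $0\le a_r<l_r$ form a basis of $e(\nu)He(\nu)$.
\end{lemma}

\begin{proof}
As all $l_r$ are positive, each $\mu^{(r)}$ is a weight, and $\df(\mu^{(r)})$ is nondecreasing in $r$ by \eqref{def}. Write $\mu=\mu^{(n-1)}=\Lambda_0-\beta$ and $j=\nu_n$. By Lemma~\ref{weights}(3) and Theorem~\ref{KK}(1), $E_j$ vanishes on $H_\mu\md$. Theorem~\ref{KK}(3) therefore says that $e(\beta,j)He(\beta,j)$ is free over $H_\mu$ with basis $1,x_n,\dots,x_n^{l_n-1}$. Multiply by $e(\nu)$ on both sides and use induction on $n$.
\end{proof}

\begin{cor}\label{local}
Let $(i,k)$ be admissible. Then $H_{\mu_{i,k}}$ is of infinite type if the defect is $2$, and wild if the defect is $3$.
\end{cor}

\begin{proof}
For the four pairs in \eqref{table}, consider the following words.
\[
\begin{array}{c|l}
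(0,1)&0,\underline1,2,\dots,\ell,\dots,2,\underline1\\
(2,2)&0,\underline1,2,\dots,\ell,\dots,2,\underline1,0,\underline1\\
(4,2)&0,\underline1,2,3;\ \ 1,0,1,\underline2\\
(6,3)&0,\underline1,2,3,4,5;\ \ 1,0,1,\underline2,3,4;\ \ 2,1,0,1,2,\underline3
\end{array}
\]
Along the first word, $v$ runs through
\[
0,\quad 2\epsilon_1,\quad \epsilon_1+\epsilon_2,\ \dots,\ \epsilon_1+\epsilon_\ell,\quad \epsilon_1-\epsilon_\ell,\ \dots,\ \epsilon_1-\epsilon_2,\quad 0 .
\]
At the semicolons, $v$ is $(1,0,0,1)$ in the third word, and $(1,0,0,0,0,1)$ and $(1,1,0,0,1,1)$ in the fourth. Each word ends at its $\mu_{i,k}$, with $l_r=2$ at the underlined letters and $l_r=1$ at the others.

The underlined letters are short, so the defect of a prefix is its number of underlined letters. Lemma~\ref{basis} applies, and $e(\nu)He(\nu)$ has graded dimension $(1+q^2)^m$ with $m=\df(\mu_{i,k})$. Its quotient by the part of degree at least $4$ is $\bR[t_1,\dots,t_m]/(t_1,\dots,t_m)^2$. Now use (F1) and (F2).
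\end{proof}

We close the section with rules for computing the $x_r$. We say that $a=b$ \emph{on $\nu$} if $ae(\nu)=be(\nu)$. An identity on $\nu$ persists on every word beginning with $\nu$. In particular, if $e(\nu)\ne0$ then all the $\mu^{(r)}$ are weights. By \eqref{def} and Lemma~\ref{weights}(2), such a word of length at least two begins with $0,1$.

\begin{lemma}\label{dots}
\begin{enumerate}
\item If $\nu_r$ and $\nu_{r+1}=\nu_r\pm1$ are short and $e(s_r\nu)=0$, then $x_{r+1}=x_r$ on $\nu$.
\item If $(\nu_r,\nu_{r+1},\nu_{r+2})$ is $(1,0,1)$ or $(\ell-1,\ell,\ell-1)$, and $e(s_r\nu)=e(s_{r+1}\nu)=0$, then $x_{r+2}=-x_r$ on $\nu$.
\item If $|\nu_r-\nu_{r+1}|\ge2$, a polynomial identity in the $x_p$ on $\nu$ holds on $s_r\nu$ after interchanging $x_r$ and $x_{r+1}$.
\item We have $x_2^2=0$ on $(0,1)$ and $x_3=-x_2$ on $(0,1,1)$. If $\ell\ge3$, then $x_4=-x_2$ on $(0,1,2,1)$.
\end{enumerate}
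\end{lemma}

\begin{proof}
Parts (1) and (2) are the quadratic and the braid relation with vanishing left side. For (3), conjugate by $\psi_r$, whose square is $1$ on both words.

On $(0,1)$ we have $x_1=0$ and $0=\psi_1^2=x_1-x_2^2$. On $(0,1,1)$ this gives $0=\psi_2x_2^2\psi_2=-(x_2+x_3)\psi_2$. Multiplying $1=x_3\psi_2-\psi_2x_2$ on the left by $x_2+x_3$, we obtain $x_2+x_3=0$. Finally let $\ell\ge3$. On $(0,1,2,1)$ we have $\psi_2=0$, so the braid relation reads $1=\psi_3\psi_2\psi_3$. Hence $x_2+x_4=\psi_3(x_2+x_3)e(0,1,1,2)\psi_2\psi_3=0$ on this word.
\end{proof}

\section{Representations of $\fqH(\delta)$}

For $c\in\bR$, let $C_c$ be the algebra generated by orthogonal idempotents $e_1,e_2$ with sum $1$, a central element $x$ and an element $y$, subject to
\[
ye_1=e_2y,\qquad ye_2=e_1y,\qquad x^2=0,\qquad y^3=cxy .
\]
It is graded by $\deg y=1$ and $\deg x=2$, and it has two irreducible modules. It is spanned by the twelve elements $x^ay^be_j$ with $0\le a\le1$ and $0\le b\le2$.

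The wildness of $C_0$ is known from Han's classification \cite{Han}. We prove it directly, with the push-down and pull-up functors of covering theory.

\begin{lemma}\label{Cc}
The algebra $C_c$ is wild if and only if $c=0$.
\end{lemma}

\begin{proof}
Let $c\neq0$ and $t=y^2-cx$. Then $C_c$ is generated by $e_1,e_2$, the loops $te_1,te_2$ and the arrows $ye_1,ye_2$. We have $ty=yt=0$, and long paths vanish by degree. So $C_c$ is a quotient of a string algebra, and it is not wild by (F1) and (F3).

Let $c=0$. Let $B$ be the algebra of the following quiver, drawn in $\Z^2$, with the single relation that the square commutes.
\[
\xymatrix@R=14pt@C=18pt{
 & & & & 2\ar[r]\ar[d] & 1\\
 & & 3\ar[r]\ar[d] & 4\ar[r]\ar[d] & 3 & \\
 & 3\ar[r]\ar[d] & 4\ar[r] & 3 & & \\
1\ar[r] & 2 & & & &
}
\]
At the displayed vector the Tits form equals $78-88+9=-1$, so $B$ is wild by (F4). It remains to show that $B\preceq C_0$.

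For a $B$-module $M$, let $FM=\bigoplus_pM_p$. Let $x$ act by the vertical arrows, $y$ by the horizontal arrows, and $e_1,e_2$ by the projections to the odd and even columns. Then $xy=yx$ and $x^2=y^3=0$, so $FM$ is a $C_0$-module. For a $C_0$-module $N$, let $GN$ have $e_1N$ at each vertex of an odd column and $e_2N$ at the other vertices, with $x$ on the vertical arrows and $y$ on the horizontal ones. Both functors are exact, hence given by bimodules.

The space $(GFM)_p$ is the sum of the $M_{p'}$ for which the columns of $p$ and $p'$ have equal parity. The arrows preserve the difference $p'-p\in\Z^2$, so $GFM$ decomposes according to this difference. The summand with $p'-p=0$ is $M$.
\end{proof}

The next computation is modelled on the appearance of zigzag algebras in the simply laced types, cf.~\cite{KM}.

\begin{prop}\label{corner}
Let $\ell\ge3$. Let $\nu$ be a word of length $n$ with $l_2=2$ and $l_r=1$ for $r\ne2$. Suppose that it ends at $\mu$ with $\langle h_1,\mu\rangle=\langle h_2,\mu\rangle=1$. Then there are $c_1,c_2\in\bR$ such that $x_{n+1}=c_jx_2$ on $(\nu,j)$, for $j=1,2$, and
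\[
eHe\simeq C_{c_1-c_2},\qquad\text{where } e=e(\nu,1,2)+e(\nu,2,1).
\]
\end{prop}

\begin{proof}
The word $\nu$ begins with $0,1$, and $\df(\mu)=1$. By Lemma~\ref{basis}, the truncations of $H$ by $e(\nu)$, $e(\nu,1)$ and $e(\nu,2)$ each have the basis $1,x_2$. Comparing degrees gives the scalars $c_j$. Put
\[
e_1=e(\nu,1,2),\qquad e_2=e(\nu,2,1),\qquad x=x_2e,\qquad y=\psi_{n+1}e .
\]
Then $x^2=0$, the element $x$ commutes with $e_1,e_2,y$, and $y$ interchanges $e_1$ and $e_2$. The quadratic relation gives
\begin{equation}\label{y2}
y^2e_1=(c_1x-x_{n+2})e_1,\qquad y^2e_2=(x_{n+2}-c_2x)e_2 .
\end{equation}
Multiplying on the left by $y$ and using $yx_{n+2}=x_{n+1}y$, we get $y^3=(c_1-c_2)xy$. Thus there is a homomorphism $C_{c_1-c_2}\to eHe$. We show that it takes the twelve spanning elements to a basis.

By Lemma~\ref{basis}, $e_1He_1$ has the basis $1,x_2,x_{n+2},x_2x_{n+2}$. By \eqref{y2}, the elements $e_1,xe_1,y^2e_1,xy^2e_1$ form a basis as well. It follows that $ye_1$ and $xye_1$ are linearly independent in $e_2He_1$.

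Now let $P=H_\mu e(\nu)$. Lemma~\ref{weights}(3) and Theorem~\ref{KK} give $E_1F_1\simeq E_2F_2\simeq\id$ on $H_\mu\md$, and so
\[
e_2He_1\simeq e(\nu)E_2E_1F_2F_1P\simeq e(\nu)E_2F_2E_1F_1P\simeq e(\nu)P .
\]
This space has dimension two, so $ye_1,xye_1$ is a basis. The same argument applies with $1$ and $2$ interchanged.
\end{proof}

\begin{thm}\label{delta}
The algebra $\fqH(\delta)$ is tame for $\ell=2$ and wild for $\ell\ge3$.
\end{thm}

\begin{proof}
Let $\ell\ge3$. The word $\nu=(0,1,2,\dots,\ell,\dots,3)$ of length $2\ell-2$ is a prefix of the first word in Corollary~\ref{local}. It ends at $[\epsilon_1-\epsilon_3,1]$, so Proposition~\ref{corner} applies. In $(\nu,1)$ the last letter can be moved to the fourth place, past letters that are at least $3$. Hence $c_1=-1$ by Lemma~\ref{dots}(3),(4).

To find $c_2$, consider a rearrangement of $(\nu,2)$ with nonzero idempotent. It begins with $0,1$, and its other letters are at least $2$. So for $r\ge2$ we have $\mu^{(r)}=[v,1]$ with $v_1=1$, and Lemma~\ref{weights}(2) forces $v=\epsilon_1\pm\epsilon_p$ with $p\ge2$. These are exactly the weights that $(\nu,2)$ passes through, one for each $r\ge2$. The rearrangement is therefore $(\nu,2)$ itself, and $e(s_r(\nu,2))=0$ for all $r$. By Lemma~\ref{dots}(1),(2),
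\[
x_2=\dots=x_\ell=-x_{\ell+2}=\dots=-x_{2\ell-1}\qquad\text{on }(\nu,2).
\]
Thus $c_2=-1$. So $C_0\preceq\fqH(\delta)$, and $\fqH(\delta)$ is wild by Lemma~\ref{Cc}.

Let $\ell=2$ and $A=\fqH(\delta)$. By Corollary~\ref{local} it suffices to show that $A$ is not wild. We have $1=e+e'$ with $e=e(0,1,2,1)$ and $e'=e(0,1,1,2)$, and $x_1=\psi_1=\psi_2e=0$. Put $x=x_2$, $\tau=-\psi_2$ and $y=\psi_3$. Then $y$ commutes with $x$ and interchanges $e$ and $e'$. The defining relations and Lemma~\ref{dots}(4) give
\begin{gather*}
x^2=\tau^2=0,\qquad \tau x+x\tau=e',\\
x_3e=0,\qquad x_3e'=-xe',\qquad x_4e=-(x+y\tau y)e,\qquad x_4e'=-y^2e' .
\end{gather*}
By the second line, $A$ is generated by $e,e',x,\tau,y$. By the first, the elements $f=\tau x$, $\tau$, $xe'$ and $x\tau$ are $2\times2$ matrix units, and $1=e+f+xf\tau$. Hence $A$ is Morita equivalent to $A'=(e+f)A(e+f)$.

Insert this expression for $1$ between the factors of a product of generators. It follows that $A'$ is generated by the elements $ugu'$, where $g$ is one of the five generators, $u\in\{e,f,\tau\}$ and $u'\in\{e,f,xf\}$. For $g\ne y$ these lie in the span of $e$, $xe$ and $f$. For $g=y$ they are zero or one of
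\[
a=\tau ye,\qquad fye=ax,\qquad b=eyf,\qquad eyxf=xb .
\]
So $A'$ is generated by the vertices $e,f$, the loop $xe$ and the opposite arrows $a,b$. They satisfy $(xe)^2=0$ and $ab=\tau y^2f=-x_4\tau f=0$. Every cycle has positive degree, so long paths vanish. Thus $A'$ is a quotient of a string algebra, and it is not wild.
\end{proof}

\section{Representations of $\fqH(2\delta-\varpi_4)$}

Here $\ell\ge4$, and $2\delta-\varpi_4=2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3$.

\begin{lemma}\label{two}
The algebra $\fqH(2\delta-\varpi_4)$ has at most two irreducible modules.
\end{lemma}

\begin{proof}
We have $H_{\mu_{0,0}}=\bR$. By Lemma~\ref{basis},
\begin{equation}\label{dual}
H_{\mu_{2,1}}=\fqH(\alpha_0+\alpha_1)=e(0,1)He(0,1)\simeq\bR[x]/(x^2).
\end{equation}
By Theorem~\ref{KK}(1) and \eqref{table}, every weight of defect at most one therefore has multiplicity one.

Let $\mu=\mu_{4,2}$, and let $f_j$ denote the Chevalley generators. By Lemma~\ref{weights}(2), $\mu+\alpha_0=[(-1,1,1,1),1]$ is not a weight. So $V_\mu=\sum_{j=1}^3f_jV_{\mu+\alpha_j}$, and each of these three $\mu+\alpha_j$ has defect one. Choose a nonzero vector $u$ of weight
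\[
\mu+\alpha_1+\alpha_3=[(2,0,2,0),2]=r_2r_0r_1r_0\Lambda_0 .
\]
Both $h_1$ and $h_3$ are positive on this weight, so $f_3u$ spans $V_{\mu+\alpha_1}$ and $f_1u$ spans $V_{\mu+\alpha_3}$. Since $f_1f_3u=f_3f_1u$, we get $\dim V_\mu\le2$.
\end{proof}

\begin{thm}\label{pi4}
The algebra $\fqH(2\delta-\varpi_4)$ is Morita equivalent to $C_c$ with $c=2$. It is wild if $\chr\bR=2$, and tame otherwise.
\end{thm}

\begin{proof}
The word $\nu=(0,1,2,3,1,0)$ is a prefix of the third word in Corollary~\ref{local}. It ends at $[(2,1,0,1),2]$, so Proposition~\ref{corner} applies. By Lemma~\ref{dots}(3),(4), we have $x_5=-x_2$ on $(0,1,2,3,1)$. The words
\[
(0,1,2,3,0),\qquad(0,1,2,3,1,1),\qquad(0,1,2,3,2)
\]
end at $[(3,0,0,1),2]$, $[(-1,2,0,1),1]$ and $[(1,-1,1,1),1]$, of defects $-1$, $-1$ and $0$. By Lemma~\ref{weights}(2) none of these is a weight, so the three idempotents vanish.

Using the first two words, Lemma~\ref{dots}(2) gives $x_7=-x_5=x_2$ on $(\nu,1)$. Hence $c_1=1$. Using the third, Lemma~\ref{dots}(1) gives $x_6=x_5=-x_2$ on $(0,1,2,3,1,2,0)$. By Lemma~\ref{dots}(3), $x_7=-x_2$ on $(\nu,2)$. Hence $c_2=-1$.

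Thus $eHe\simeq C_c$ with $c=2$. This algebra has two irreducible modules, so by Lemma~\ref{two} the idempotent $e$ annihilates no irreducible $\fqH(2\delta-\varpi_4)$-module. The Morita equivalence follows. The representation type is given by Lemma~\ref{Cc} and Corollary~\ref{local}.
\end{proof}

\begin{rem}\label{error}
According to \cite[Prop.~4.1]{AP}, the indecomposable projective modules $P$ of this algebra have four radical layers, and \cite[Thm.~4.2]{AP} deduces wildness from that. But $y^4=2xy^2\neq0$ when $\chr\bR\ne2$, so there are five layers. The last step in the proof of that proposition overlooks the possibility that $\operatorname{Rad}P/\operatorname{Soc}P$ is the direct sum of an irreducible module and a uniserial module of length three.

Here is a check that is independent of our computation. Only the indices $0,1,2,3$ occur, so $\fqH(2\delta-\varpi_4)$ is also an algebra of type $C_\infty$. By the theorem of Bowman, Muth, Speyer and Sutton \cite{BMSS}, it is Morita equivalent to the level two algebra $R^{2\Lambda_2}(\alpha_1+2\alpha_2+\alpha_3)$. That algebra is case (t15) of the main theorem of \cite{AHSW}, where it is tame for $\chr\bR\ne2$ and wild for $\chr\bR=2$.
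\end{rem}

\section{Representation type of $\fqH(\beta)$}

We state the classification in the notation of \cite[Thm.~5.5]{AP}. The second alternative in (3) is the correction.

\begin{thm}\label{main}
Every nonzero finite quiver Hecke algebra of type $C^{(1)}_\ell$ has the form $\fqH(\Lambda_0-\kappa+k\delta)$, with $i\in I$ even, $k\ge i/2$ and $\kappa\in\weyl(\Lambda_0-\varpi_i)$. For any such $i$, $k$ and $\kappa$, this algebra is
\begin{enumerate}
\item simple if $(i,k)=(0,0)$;
\item of finite representation type if $(i,k)=(2,1)$;
\item tame if $(i,k)=(0,1)$ and $\ell=2$, or if $(i,k)=(4,2)$ and $\chr\bR\ne2$;
\item wild in all other cases.
\end{enumerate}
\end{thm}

\begin{proof}
The reflections $r_1,\dots,r_\ell$ fix $\Lambda_0$ and generate all signed permutations of the $\epsilon_p$. Hence $\kappa-k\delta$ runs over $\weyl\mu_{i,k}$, and the first assertion follows from Theorem~\ref{KK}(1) and Lemma~\ref{weights}(1).

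Let $\mu\in\weyl\Lambda_0$. By Proposition~\ref{string}, each $H_\mu$-module is a direct summand of some $GN$, where $N$ is a module over $H_{\Lambda_0}=\bR$ and $G$ is a composite of functors $E_j$ and $F_j$. It is therefore projective by Theorem~\ref{KK}(2). So $H_\mu$ is semisimple, and it is simple because $\dim V_\mu=1$.

For the other cases, Proposition~\ref{string} reduces us to $H_{\mu_{i,k}}$, and we follow \eqref{table}. Defect one is \eqref{dual}. Defect two is Theorems~\ref{delta} and~\ref{pi4}. Defect three is wild by Corollary~\ref{local}. If the defect is at least four, Lemma~\ref{descent} and Proposition~\ref{string} give $H_{\mu_{i',k'}}\preceq H_{\mu_{i,k}}$ for an admissible pair $(i',k')$ of defect one less. Wildness follows from (F1) by induction on the defect.
\end{proof}

\end{document}
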